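\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{A short proof that elementary Abelian $p$-groups\\ of rank $2p+3$ are not CI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Somlai proved that for every odd prime $p$ the group $\Z_p^{2p+3}$ has a
Cayley graph which is not a CI-graph. We give a short proof, in which the
graph isomorphism comes from division with remainder and group automorphisms
are excluded without computing their matrices. The same method shows that for
$p>3$ an elementary Abelian $p$-group of rank at least $3\log_2p+7$ is not a
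CI-group, even with respect to undirected graphs.
\end{abstract}

\section*{Introduction}

For a subset $S$ of a finite Abelian group $G$, the Cayley graph $\Cay(G,S)$
has the elements of $G$ as vertices, with an arc from $a$ to $b$ whenever
$b-a\in S$. Its degree is $|S|$, and it is undirected when $S=-S$. We call it
a CI-graph if every $T\subseteq G$ with $\Cay(G,T)\cong\Cay(G,S)$ is the image
of $S$ under an automorphism of $G$. If this holds for all $S$, then $G$ is a
CI-group. As in \cite{So}, graphs may be directed unless we say otherwise;
many authors use the name DCI-group for this notion.

The CI property passes to subgroups, in both its directed and its undirected
form (see \cite{BF}). Hence for each prime $p$ one wants to know the least
rank at which an elementary Abelian $p$-group loses it. This rank exceeds $4$
by Hirasaka and Muzychuk \cite{HM}, and exceeds $5$ by Feng and Kov\'acs
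\cite{FK}. For $p=2$ it equals $6$, by an example of Nowitz \cite{No}. For odd
$p$ the upper bounds $2p-1+\binom{2p-1}{p}$, $4p-2$ and $2p+3$ were obtained in
turn by Muzychuk \cite{Mu}, Spiga \cite{Sp1} and Somlai \cite{So}. For $p=3$
there are examples of rank $8$, a directed one due to Spiga \cite{Sp2} and an
undirected one due to Morris \cite{Mo}. P\'alfy \cite{Pa} recently reported a
communication from Somlai that a modification of his construction, found by
ChatGPT, gives rank $2p+2$.

Our main purpose is a simpler proof of the following result.

\begin{Thm}[Somlai \cite{So}]\label{thm1}
If $p$ is an odd prime, then some Cayley graph of $\Z_p^{2p+3}$ of degree
$(2p+3)p^{p+1}$ is not a CI-graph.
\end{Thm}

We take three things from \cite{So}: the two connection sets, which we write
in more convenient coordinates, the shape $(x,y)\mapsto(x,y+q(x))$ of the
isomorphism, and the use of affine subspaces of the connection sets to find an
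invariant subspace. Two steps are new. First, $q$ simply records the carries
that occur when coordinates of $x$ are added as integers, so no polynomial
identities are needed. Second, we look only at the image of one subspace under
a hypothetical automorphism, so we need not determine how the automorphism
permutes the parts of the connection sets. The proof uses no earlier result.

Afterwards we deduce Somlai's undirected theorem, and we show that inserting
weights into the argument lowers the rank to $O(\log p)$
(Theorem~\ref{thm3}). To our knowledge no bound sublinear in $p$ was known.

\section*{The construction}

Put $n=p+1$. Let $U=\Z_p^{n}$ have the standard basis $e_1,\dots,e_n$, and
let $e=e_1+\dots+e_n$. Let $V=\Z_p^{n+1}$, with elements
$y=(y_0,y_1,\dots,y_n)$. In $G=U\oplus V\cong\Z_p^{2p+3}$ consider the sets
\begin{align*}
A_i&=\{\,(e_i,y)\mid y_i=0\,\} && (i=1,\dots,n),\\
B_i&=\{\,(e-e_i,y)\mid y_i=y_0\,\} && (i=1,\dots,n),\\
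C_c&=\{\,(e,y)\mid y_1+\dots+y_n=c\,\} && (c=0,1),
\end{align*}
and put
\[
S=C_0\cup\bigcup_{i=1}^n(A_i\cup B_i),\qquad
T=C_1\cup\bigcup_{i=1}^n(A_i\cup B_i).
\]
The set $D=\{e\}\cup\{\,e_i,\ e-e_i\mid 1\le i\le n\,\}$ has $2p+3$ elements,
so $|S|=|T|=(2p+3)p^{p+1}$. The two sets have the form
\begin{equation}\label{form}
\begin{gathered}
S=\bigcup_{d\in D}\{d\}\times V_d,\qquad T=\bigcup_{d\in D}\{d\}\times T_d,\\
\text{where the subspaces $V_d$ together span $V$, and $T_d$ is a coset of $V_d$.}
\end{gathered}
\end{equation}
Indeed, the hyperplanes $y_1=0$ and $y_2=0$ already span $V$.
Theorem~\ref{thm1} follows from Propositions \ref{prop1} and \ref{prop2} below.

\section*{Preliminary facts}

For a function $f$ on $U$ and $d\in U$, write $\Delta_df(x)=f(x+d)-f(x)$.
Read the coordinates of $x\in U$ as integers
$x_1,\dots,x_n\in\{0,\dots,p-1\}$, and let $s$ be their sum in $\Z$. Division
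with remainder,
\[
s=pq_0+r_0,\qquad s-x_i=pq_i+r_i\quad(i=1,\dots,n),\qquad 0\le r_j<p,
\]
defines integer-valued functions $q_j$ and $r_j$ on $U$.

\begin{lem}\label{lem1}
The following congruences hold modulo $p$, for $1\le i\le n$.
\begin{enumerate}
\item $\Delta_{e_i}\,q_i\equiv0$.
\item $\Delta_{e-e_i}(q_0-q_i)\equiv0$.
\item $\Delta_{e}(q_1+\dots+q_n)\equiv1$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $s-x_i$ is the sum of the coordinates other than $x_i$, which gives
(a). There are exactly $p$ of these coordinates, so adding $e-e_i$ or $e$ to
$x$ does not change the remainder $r_i$.

From $s=pq_i+r_i+x_i$ we get
\[
q_0-q_i=\left\lfloor\frac{r_i+x_i}{p}\right\rfloor .
\]
Adding $e-e_i$ changes neither $r_i$ nor $x_i$, which gives (b).

The $p+1$ numbers $s-x_i$ add up to $ps$, so
\[
q_1+\dots+q_n=s-\frac{r_1+\dots+r_n}{p}.
\]
Adding $e$ leaves the fraction unchanged, and modulo $p$ it increases $s$ by
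$n\equiv1$. This gives (c).
\end{proof}

\section*{Isomorphism}

\begin{prop}\label{prop1}
The graphs $\Cay(G,S)$ and $\Cay(G,T)$ are isomorphic.
\end{prop}

\begin{proof}
Let $q\colon U\to V$ be $(q_0,\dots,q_n)$ reduced modulo $p$. Lemma~\ref{lem1}
says that
\begin{equation}\label{diff}
\Delta_dq(x)\in T_d\qquad\text{for all $d\in D$ and $x\in U$.}
\end{equation}
Consider the permutation $\phi(x,y)=(x,y+q(x))$ of $G$. If $a=(x,y)$ and
$b-a=(d,v)\in S$, then $\phi(b)-\phi(a)=(d,v+\Delta_dq(x))$, and this lies in
$T$ because $V_d+T_d=T_d$. So $\phi$ maps arcs to arcs. Since $|S|=|T|$, it is
an isomorphism.
\end{proof}

\section*{Checking the CI property}

By a line we mean a set $\{\,g+th\mid t\in\Z_p\,\}$ with $h\ne0$. Along a line
some coordinate takes all $p$ values.

\begin{lem}\label{lem2}
Let $U$ and $V$ be any finite vector spaces over $\Z_p$. Let $S$ and $T$ have
the form \eqref{form}, where $D\subseteq U$ contains no line. If
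$\sigma(S)=T$ for some $\sigma\in GL(U\oplus V)$, then there is a linear map
$L\colon U\to V$ with $L(d)\in T_d$ for all $d\in D$.
\end{lem}

\begin{proof}
Each nonzero $v\in V_d$ is the direction of a line in $S$, so $\sigma(v)$ is
the direction of a line in $T$. The projection of this line to $U$ lies in $D$
and is therefore a point, which means that $\sigma(v)\in V$. As the $V_d$ span
$V$, we get $\sigma(V)=V$. Hence $\sigma(U)$ is a complement of $V$, that is,
$\sigma(U)=\{\,(x,L(x))\mid x\in U\,\}$ for a linear map $L$.

Given $d\in D$, choose $(u,v)\in S$ such that $\sigma(u,v)$ has first
component $d$. Since $\sigma(0,v)\in V$, the first component of $\sigma(u,0)$
is also $d$, so $\sigma(u,0)=(d,L(d))$. But $(u,0)\in S$ because $0\in V_u$.
Thus $(d,L(d))\in T$.
\end{proof}

\begin{prop}\label{prop2}
No automorphism of $G$ maps $S$ onto $T$.
\end{prop}

\begin{proof}
Our set $D$ lies in $\{0,1\}^n$ and $p>2$, so $D$ contains no line. An
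automorphism mapping $S$ onto $T$ would thus give a linear map
$L=(L_0,\dots,L_n)$ as in Lemma~\ref{lem2}. Using the equations of $C_1$,
$A_i$ and $B_i$, in this order, we obtain the contradiction
\[
1=\sum_{i=1}^nL_i(e)=\sum_{i=1}^nL_i(e-e_i)=\sum_{i=1}^nL_0(e-e_i)=L_0(pe)=0.
\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\section*{Undirected graphs}

\begin{Thm}[Somlai \cite{So}]\label{thm2}
If $p>3$ is a prime, then some undirected Cayley graph of $\Z_p^{2p+3}$ is not
a CI-graph.
\end{Thm}

\begin{proof}
The map $\phi$ is also an isomorphism between the Cayley graphs of $S\cup-S$
and $T\cup-T$. Since $D$ and $-D$ are disjoint, these two sets have the form
\eqref{form} over $D\cup-D$, with $V_{-d}=V_d$ and $T_{-d}=-T_d$. The set
$D\cup-D$ lies in $\{0,1,-1\}^n$, so it contains no line when $p>3$. If an
automorphism mapped $S\cup-S$ onto $T\cup-T$, then Lemma~\ref{lem2} would give
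a linear map $L$ of the kind excluded in the proof of Proposition~\ref{prop2}.
\end{proof}

\section*{Connection to previous results}

We first compare our proof with Somlai's, and then use it to improve his
bound. Nothing in this section is needed for Theorems \ref{thm1}
and~\ref{thm2}.

\subsection*{Rank $2p+3$}

In \cite{So} the sets $A_i$, $B_i$ and $C_c$ are defined by the linear forms
$v_0+v_i$, $v_i+\sum_{j=0}^nv_j$ and $\sum_{j=0}^nv_j$. The invertible
substitution $y_0=-(v_1+\dots+v_n)$, $y_i=v_0+v_i$ turns them into $y_i$,
$y_i-y_0$ and $y_1+\dots+y_n$, so the graphs are the same as ours.

The isomorphism in \cite{So} consists of $p+2$ polynomials of degree $p$,
specified monomial by monomial. Its verification leads to expressions such as
$(a^p+b^p-(a+b)^p)/p$. It is classical that this expression is the carry in
the addition of Witt vectors \cite[Chapter~II, \S6]{Se}, and this suggested
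using ordinary carries instead. To exclude automorphisms, \cite{So} shows that
$\sigma$ induces a permutation matrix on $G/V$ and reduces to the case of the
identity matrix, with a further argument for undirected graphs. The second
paragraph of the proof of Lemma~\ref{lem2} replaces these steps.

\subsection*{Rank $O(\log p)$}

Above, $U$ needed $p+1$ coordinates because the number $p+1$ was reached by
adding ones. We now reach $1\pm p$ with weights that grow exponentially. The
idea is borrowed from matroid theory, where conditions on subset sums force
the characteristic over which a spike can be represented; see for instance
\cite{WS}. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{Thm}\label{thm3}
Let $p>3$ be a prime and let $n$ be the least index with $F_n\ge p$. Then some
undirected Cayley graph of $\Z_p^{2n+1}$ is not a CI-graph.
\end{Thm}

For $p=5$, $7$ and $101$ the rank is $11$, $13$ and $25$. In general it is at
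most $2p+1$, and the inequality $F_k\ge\big((1+\sqrt5)/2\big)^{k-2}$ shows
that it is less than $3\log_2p+7$.

From now on $n$ is as in Theorem~\ref{thm3}. Put $a_1=1$ and
$a_k=(-1)^kF_{k-1}$ for $k\ge2$, so that the weights are
$1,1,-1,2,-3,5,\dots$. By the choice of $n$, none of $a_1,\dots,a_n$ is
divisible by $p$. For $I\subseteq\{1,\dots,n\}$ let $a(I)=\sum_{i\in I}a_i$.

\begin{lem}\label{lem3}
Each $k\in\{1,\dots,n\}$ is the largest element of a set $I_k$ with
$a(I_k)=1$. Moreover, $a(I_*)\in\{1+p,1-p\}$ for some
$I_*\subseteq\{1,\dots,n\}$.
\end{lem}

\begin{proof}
We claim that for $k\ge2$ every integer in the closed interval with endpoints
$1-a_k$ and $1-a_{k+1}$ is a subset sum of $a_1,\dots,a_k$. This interval
contains $1$, as the signs alternate. For $k=2$ it is $[0,2]$ and the claim
holds. Translating the $k$th interval by $a_{k+1}$ gives the interval with
endpoints $1-a_{k+2}$ and $1$, because $a_{k+2}=a_k-a_{k+1}$. So the $k$th
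interval and its translate cover the next one, and the claim follows by
induction.

Take $I_1=\{1\}$ and $I_2=\{2\}$. For $k\ge2$ obtain $I_{k+1}$ by adjoining
$k+1$ to a subset of $\{1,\dots,k\}$ of weight $1-a_{k+1}$. Finally,
$|a_{n+1}|=F_n\ge p$, so the $n$th interval contains $1+p$ or $1-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $U=\Z_p^n$ and $V=\Z_p^{n+1}$, with coordinates as before. Let
$\mathcal I$ be the family of sets $I\subseteq\{1,\dots,n\}$ with
$a(I)\equiv1\pmod p$. For $I\in\mathcal I$ write
\[
a(I)=1+pc_I,\qquad u_I=\sum_{i\in I}a_ie_i\in U.
\]
The vectors $u_I$ are distinct. Let $D$ consist of the vectors $u_I$, the
vectors $-u_I$ and the differences $u_I-u_J$ with $I\ne J$. These three kinds
have coordinate sums $1$, $-1$ and $0$, so we may define
\begin{align*}
T_{\pm u_I}&=\Big\{\,y\Bigm|\sum_{i\in I}y_i=\pm c_I\,\Big\},\\
T_d&=\{\,y\mid y_i=a_iy_0\text{ whenever }d_i=0\,\}
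\qquad\text{if $d$ is a difference.}
\end{align*}
Let $V_d$ be the subspace of which $T_d$ is a coset. Since
$V_{e_1}+V_{e_2}=V$, we obtain sets $S$ and $T$ of the form \eqref{form}, and
they satisfy $S=-S$ and $T=-T$.

To see that their Cayley graphs are isomorphic, let $s$ be as before and divide
with remainder: $s=pq_0+r_0$ and $a_is-x_i=pq_i+r_i$. Then
\[
q_i-a_iq_0=\left\lfloor\frac{a_ir_0-x_i}{p}\right\rfloor,\qquad
\sum_{i\in I}q_i=c_Is+\frac1p\Big(\sum_{j\notin I}x_j-\sum_{i\in I}r_i\Big).
\]
Adding to $x$ a difference $d$ with $d_i=0$ changes neither $r_0$ nor $x_i$, so
it preserves the first expression. Adding $\pm u_I$ changes $s$ by $\pm1$
modulo $p$, and it preserves $x_j$ for $j\notin I$ and $r_i$ for $i\in I$. So
it changes the second expression by $\pm c_I$ modulo $p$. Thus \eqref{diff}
holds, and the proof of Proposition~\ref{prop1} applies.

Suppose that an automorphism maps $S$ onto $T$. On $D$ the $i$th coordinate
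takes only the values $0$ and $\pm a_i$, so $D$ contains no line. By
Lemma~\ref{lem2} there is a linear map $L=(L_0,\dots,L_n)$ with $L(d)\in T_d$
for all $d\in D$. The conditions at the differences show that
$b_i=L_i(u_I)-a_iL_0(u_I)$ is the same for all $I\in\mathcal I$ containing
$i$. Put $z_i=b_i+a_iL_0(e_i)$. For every $I\in\mathcal I$ we have, in $\Z_p$,
\[
c_I=\sum_{i\in I}L_i(u_I)=\sum_{i\in I}b_i+L_0(u_I)=\sum_{i\in I}z_i .
\]
Taking $I=I_1,\dots,I_n$ in turn gives $z_1=\dots=z_n=0$. Taking $I=I_*$ then
gives $\pm1=0$, a contradiction.
\end{proof}

\end{document}
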